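\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CB}{{\mathcal B}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

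\begin{document}

\title{The periods of subquotients of the modular category $\CO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the category $\CO$ over the hyperalgebra of a semisimple algebraic group in characteristic $p$. For every locally closed set $K$ of weights we determine the group $\Gamma(K)$ of periods of the subquotient $\CO_{[K]}$. It is given by one congruence for each simple root. For dominant $\gamma$, tensoring with $L(\gamma)$ is an equivalence $\CO_{[K]}\to\CO_{[K+\gamma]}$ if and only if $\gamma\in\Gamma(K)$. We then show that any equivalence that shifts the highest weights by $\gamma$ forces $p\gamma\in\Gamma(K)$, and that it forces $\gamma\in\Gamma(K)$ if $p=2$ or if $K$ is thick enough. The proof uses an invariant of $\CO_{[K]}$ that is not determined by the decomposition numbers.
\end{abstract}

\maketitle

\section{Introduction}

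By Steinberg's tensor product theorem, a simple module $L(\lambda)$ of a semisimple algebraic group in characteristic $p>0$ is assembled from the $p$-adic digits of its highest weight. The digit at $p^l$ contributes an $l$-fold Frobenius twist, whose weights lie far apart. So the weight multiplicities of $L(\lambda)$ near $\lambda$ depend on the first few digits only, and are periodic functions of $\lambda$. This remains true for non-dominant $\lambda$ if one works in the category $\CO$ over the hyperalgebra (see \cite{F2} and \cite{A}).

Fiebig lifted this periodicity to categories in \cite{F1}. To a locally closed subset $K$ of the weight lattice $X$ he attached a subquotient $\CO_{[K]}$ of $\CO$, with simple objects $L_K(\lambda)$ for $\lambda\in K$. He proved that $(\cdot)\otimes L(\gamma)$ induces an equivalence $\CO_{[K]}\to\CO_{[K+\gamma]}$ if $K$ is quasi-bounded, $\gamma\in p^lX$ is dominant, and $K\cap(K-p^l\eta)=\emptyset$ for all $\eta>0$.

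In this article we replace these sufficient conditions by one that is necessary and sufficient. Let $K$ be any non-empty locally closed set. For a simple root $\alpha$ put
$$
c_\alpha=\sup\{n\ge0\mid K\cap(K-n\alpha)\ne\emptyset\}.
$$
Let $N_\alpha\in\{1,p,p^2,\dots\}$ be the smallest power of $p$ that exceeds $c_\alpha$, and let $N_\alpha=0$ if $c_\alpha=\infty$. We define
$$
\Gamma(K)=\{\gamma\in X\mid \pair{\gamma}{\alpha}\in N_\alpha\DZ\text{ for all simple roots }\alpha\}.
$$
A {\em shift equivalence} is an equivalence $\CO_{[K]}\to\CO_{[K+\gamma]}$, linear over the ground field, that sends each $L_K(\lambda)$ to an object isomorphic to $L_{K+\gamma}(\lambda+\gamma)$. We write $K\sim K+\gamma$ if there is one.

\begin{ThA} For any non-empty locally closed set $K$ and any $\gamma\in X$ the following are equivalent.
\begin{enumerate}
\item $\gamma\in\Gamma(K)$.
\item $K\sim K+n\gamma$ for all $n\in\DZ$.
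\item $[\Delta(\lambda+n\gamma):L(\mu+n\gamma)]=[\Delta(\lambda):L(\mu)]$ for all $\lambda,\mu\in K$ and $0<n<p$.
\end{enumerate}
If $\gamma$ is dominant, then they are also equivalent to the following.
\begin{enumerate}
\item[(4)] The functor $(\cdot)\otimes L(\gamma)$ induces an equivalence $\CO_{[K]}\to\CO_{[K+\gamma]}$.
\end{enumerate}
\end{ThA}

Fiebig's condition on $l$ says that $p^lX\subset\Gamma(K)$. The group $\Gamma(K)$ is usually larger than any such lattice, and it can be non-zero when no such $l$ exists. For example, in type $A_2$ the strip $K=\{\lambda-a\alpha-b\beta\mid a\ge0,\ b\in\{0,1\}\}$ has the periods $p\DZ\varpi_\beta$.

Theorem A leaves room for an equivalence between $\CO_{[K]}$ and $\CO_{[K+\gamma]}$ that does not extend to the multiples of $\gamma$. Our second result limits such equivalences.

\begin{ThB} Suppose that $K\sim K+\gamma$. Let $\alpha$ be a simple root and $q$ a power of $p$. Then $pq$ divides $\pair{\gamma}{\alpha}$ in each of the following cases.
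\begin{enumerate}
\item $(p-1)q\le c_\alpha$.
\item $q>1$, and for some $\lambda\in K$ and some simple root $\beta$ adjacent to $\alpha$ the set $K$ contains $\lambda-(2q+3)\alpha-p\beta$ or $\lambda-(q+p+3)\alpha-q\beta$.
\end{enumerate}
In particular, $p\gamma\in\Gamma(K)$ always holds, and $\gamma\in\Gamma(K)$ if $p=2$.
\end{ThB}

For instance, suppose that the root system has no component of type $A_1$, and let $K=[\lambda-c\sum_{\alpha}\alpha,\lambda]$, where the sum runs over the simple roots and $p^{l-1}+p+3\le c<p^l$. Then $K\sim K+\gamma$ if and only if $\gamma\in p^lX$.

One might hope that $K\sim K+\gamma$ is always equivalent to $\gamma\in\Gamma(K)$, or at least to the equality of the decomposition numbers. Both statements hold for $p=2$. The first fails for every odd $p$ (Example \ref{ex-isolated}), and the second fails for every $p\ge5$ (Example \ref{ex-moduli}). For odd $p$, and sets $K$ too thin for Theorem B to control the last digit, we do not classify the isolated equivalences.

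Part (2) of Theorem B is the main difficulty, since characters do not suffice. We show that the category of two adjacent $\alpha$-strings remembers the action of the Casimir element of $\fsl_2$ on two projective objects, up to a common scalar. A ratio formed from this action recovers the missing digit.

The closest work besides \cite{F1} is that of Zhu \cite{Z}. For finite $K$ he describes $\CO_{[K]}$ by an algebra with a PBW basis, and shows that restriction to $G_rT$ is an equivalence on these subquotients exactly if $p^r>\max_\alpha c_\alpha$. For $SL_2$ he also recovers a weight modulo $p^m$ from the endomorphism rings of truncated tilting modules up to depth $p^m-1$; compare Theorem B(1). Our description of $\CO_{[K]}$ by relations is in the spirit of \cite{F2} and of Lusztig's modified algebra \cite{L}. For $GL_n$, periodicity of extensions and homomorphisms of Weyl modules is studied in \cite{MS} and \cite{EMS}. Corollary \ref{cor-ext} is a version for all types.

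\section{A model for the subquotients}

\subsection{Notation}
Let $R$ be a root system with basis $\Pi$, weight lattice $X$, fundamental weights $\varpi_\alpha$ and the usual partial order $\le$. Let $k$ be a field of characteristic $p>0$, and $G$ the split simply connected semisimple group over $k$ with root system $R$. Its hyperalgebra has a triangular decomposition $U=U^-\otimes U^0\otimes U^+$, and we put $U^{\ge0}=U^0U^+$. The algebras $U^+$ and $U^-$ are generated by the divided powers $e_\alpha^{(n)}$, resp.\ $f_\alpha^{(n)}$, with $\alpha\in\Pi$ (see \cite[II.1.12]{J}).

The objects of $\CO$ are the $U$-modules $M=\bigoplus_{\lambda\in X}M_\lambda$ that are sums of their weight spaces and on which $U^+$ acts locally finitely. We write $\Delta(\lambda)$ for the Verma module and $L(\lambda)$ for its simple quotient. For $\alpha,\beta\in\Pi$ the following relations hold on $M_\lambda$:
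\begin{equation}\label{eq-comm}
e_\alpha^{(a)}f_\beta^{(b)}=
\begin{cases}
f_\beta^{(b)}e_\alpha^{(a)},&\text{if $\alpha\ne\beta$},\\
\sum_{s=0}^{\min(a,b)}\binom{\pair{\lambda}{\alpha}+a-b}{s}f_\alpha^{(b-s)}e_\alpha^{(a-s)},&\text{if $\alpha=\beta$}.
\end{cases}
\end{equation}
As $\Delta(\lambda)_{\lambda-n\alpha}$ is one-dimensional, they imply
\begin{equation}\label{eq-string}
L(\lambda)_{\lambda-n\alpha}\ne0\quad\Longleftrightarrow\quad\binom{\pair{\lambda}{\alpha}}{n}\not\equiv0\pmod p.
\end{equation}
We often use Lucas' theorem: if $g\in\DZ$ and $n\ge0$ have $p$-adic digits $g_i$ and $n_i$, then $\binom gn\equiv\prod_i\binom{g_i}{n_i}\pmod p$. In particular, $\binom g{p^i}\equiv g_i$, and for $n<p^i$ the residue of $\binom gn$ depends only on $g$ modulo $p^i$.

A subset $J$ of $X$ is {\em open} if it is stable under passing to smaller weights. Then $\CO^J$ denotes the Serre subcategory of objects whose weights lie in $J$. A subset $K$ is {\em locally closed} if it contains the interval $[\mu,\lambda]$ for all $\mu\le\lambda$ in $K$. Equivalently, $K=J\setminus J'$ with open sets $J'\subset J$. Following \cite{F1} we let $\CO_{[K]}=\CO^J/\CO^{J'}$ be the quotient category in the sense of \cite{G}.

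\subsection{Truncated modules}
Let $K=J\setminus J'$ be locally closed.

\begin{definition} An object of $\CM_K$ is a graded vector space $M=\bigoplus_{\lambda\in K}M_\lambda$ with graded actions of $U^+$ and $U^-$, such that $U^+$ acts locally finitely and \eqref{eq-comm} holds on $M_\lambda$ whenever $\lambda$ and $\lambda-b\beta$ belong to $K$. Morphisms are the graded maps that commute with both actions.
\end{definition}

For $M\in\CO^J$ the space $M_{[K]}=\bigoplus_{\lambda\in K}M_\lambda$ is a $U^+$-submodule and a $U^-$-quotient of $M$. This defines an exact functor $(\cdot)_{[K]}\colon\CO^J\to\CM_K$ with kernel $\CO^{J'}$.

\begin{proposition}\label{prop-model} This functor induces an equivalence $\CO^J/\CO^{J'}\to\CM_K$.
\end{proposition}

\begin{proof} Let $N\in\CM_K$. We view it as a $U^{\ge0}$-module and form $I=U\otimes_{U^{\ge0}}N=U^-\otimes N$. This is a union of modules with finite Verma flags, and it lies in $\CO^J$. The map $\pi\colon I\to N$, $u\otimes v\mapsto uv$, is $U^-$-linear.

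We claim that $\pi$ is $U^+$-linear on $I_{[K]}$. We check that $\pi(e_\alpha^{(a)}y)=e_\alpha^{(a)}\pi(y)$ for all $\alpha$ and $a$, where $y=u\otimes v$ has its weight in $K$, the vector $v$ is homogeneous, and $u$ is a monomial in the $f_\beta^{(b)}$. We use induction on the length of $u$, the case $u=1$ being clear. Let $y=f_\beta^{(b)}y'$. The weight of $y'$ lies between those of $y$ and $v$, hence in $K$. So \eqref{eq-comm} applies both to $y'$ and to $\pi(y')$. The induction hypothesis for $y'$ and the $U^-$-linearity of $\pi$ give the claim.

Hence $Y=I_{[K]}\cap\ker\pi$ is stable under $U^{\ge0}$, and $U^-Y$ is a submodule of $I$. It lies in $\ker\pi$, so $\widetilde N=I/U^-Y$ satisfies $\widetilde N_{[K]}=N$. For $M\in\CO^J$, a morphism $g\colon N\to M_{[K]}$ extends uniquely to a $U$-linear map $I\to M$. This map equals $g\circ\pi$ on $I_{[K]}$, so it factors through $\widetilde N$. Thus $N\mapsto\widetilde N$ is left adjoint to $(\cdot)_{[K]}$, and the unit is an isomorphism. The counit is bijective on the weight spaces belonging to $K$, so it becomes an isomorphism in $\CO^J/\CO^{J'}$.
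\end{proof}

So $\CO_{[K]}$ depends only on $K$, without any boundedness assumption, and we identify it with $\CM_K$. For $\lambda\in K$ put $\Delta_K(\lambda)=\Delta(\lambda)_{[K]}$ and $L_K(\lambda)=L(\lambda)_{[K]}$. Every non-zero object contains a $U^+$-invariant weight vector, and such a vector of weight $\lambda$ yields a subquotient $L_K(\lambda)$. Hence the $L_K(\lambda)$ are the simple objects.

\subsection{Shift equivalences}

\begin{lemma}\label{lem-sub} A shift equivalence $\CO_{[K]}\to\CO_{[K+\gamma]}$ induces a shift equivalence $\CO_{[K']}\to\CO_{[K'+\gamma]}$ for each locally closed $K'\subset K$.
\end{lemma}

\begin{proof} Let $J_1$ be the smallest open set containing $K'$. Then $J_2=J_1\setminus K'$ is open as well. The category $\CM_{K\cap J_i}$ consists of the objects of $\CM_K$ with weights in $J_i$. These are exactly the objects whose simple subquotients have their highest weights in $J_i$. Indeed, a vector of weight outside $J_i$ generates a finite dimensional $U^+$-module, which contains an invariant vector of weight outside $J_i$. So a shift equivalence maps $\CM_{K\cap J_i}$ onto $\CM_{(K\cap J_i)+\gamma}$. By Proposition \ref{prop-model} and the transitivity of Serre quotients, $\CM_{K\cap J_1}/\CM_{K\cap J_2}\cong\CO^{J_1}/\CO^{J_2}=\CO_{[K']}$.
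\end{proof}

\begin{lemma}\label{lem-char} The following two statements are equivalent, and they hold if $K\sim K+\gamma$.
\begin{enumerate}
\item $[\Delta(\lambda):L(\mu)]=[\Delta(\lambda+\gamma):L(\mu+\gamma)]$ for all $\lambda,\mu\in K$.
\item $\dim L(\lambda)_\mu=\dim L(\lambda+\gamma)_{\mu+\gamma}$ for all $\lambda,\mu\in K$.
\end{enumerate}
\end{lemma}

\begin{proof} We have $\dim\Delta(\lambda)_\mu=\sum_{\nu\in[\mu,\lambda]}[\Delta(\lambda):L(\nu)]\dim L(\nu)_\mu$. This is an identity of unitriangular matrices whose left hand side is invariant under shifts. So (1) and (2) are equivalent. To deduce (1) from $K\sim K+\gamma$ we may assume $K=[\mu,\lambda]$, by Lemma \ref{lem-sub}. Then $\Delta_K(\lambda)$ represents the functor $M\mapsto M_\lambda$ and has endomorphism ring $k$. So it is the projective cover of $L_K(\lambda)$, and a shift equivalence maps it to $\Delta_{K+\gamma}(\lambda+\gamma)$.
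\end{proof}

\section{The group of periods}

We fix a non-empty locally closed set $K$. Note that if $\lambda$ and $\lambda+\sum n_\alpha\alpha$ lie in $K$ and all $n_\alpha\ge0$, then $n_\alpha\le c_\alpha$ for all $\alpha$. By Lucas' theorem,
\begin{equation}\label{eq-gamma}
\gamma\in\Gamma(K)\quad\Longleftrightarrow\quad\binom{\pair{\gamma}{\alpha}}{n}\equiv0\pmod p\ \text{ for all $\alpha\in\Pi$ and $0<n\le c_\alpha$}.
\end{equation}

\subsection{Shifting the grading}

\begin{proposition}\label{prop-shift} Let $\gamma\in\Gamma(K)$. Shifting the grading by $\gamma$, and keeping the actions of $U^\pm$, is an isomorphism $\CM_K\to\CM_{K+\gamma}$. It is a shift equivalence.
\end{proposition}

\begin{proof} The weight $\lambda$ enters \eqref{eq-comm} only through $\binom{\pair{\lambda}{\alpha}+a-b}{s}$ with $s\le b$. The relation is imposed only if $\lambda,\lambda-b\alpha\in K$, so $s\le c_\alpha$. Since $N_\alpha$ divides $\pair{\gamma}{\alpha}$, these coefficients do not change in $k$ when $\lambda$ is replaced by $\lambda+\gamma$. A simple object of highest weight $\lambda$ becomes one of highest weight $\lambda+\gamma$.
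\end{proof}

\subsection{The tensor functor}
Let $\gamma$ be dominant. The exact functor $(\cdot)\otimes L(\gamma)$ maps $\CO^J$ to $\CO^{J+\gamma}$ for every open set $J$. So it induces a functor $\bZ\colon\CO_{[K]}\to\CO_{[K+\gamma]}$.

\begin{proposition}\label{prop-tensor} The functor $\bZ$ is an equivalence if and only if $\gamma\in\Gamma(K)$. In that case it is isomorphic to the functor in Proposition \ref{prop-shift}.
\end{proposition}

\begin{proof} Let $\gamma\in\Gamma(K)$ and let $v$ span $L(\gamma)_\gamma$. By \eqref{eq-string} and \eqref{eq-gamma}, $f_\alpha^{(n)}v=0$ for $0<n\le c_\alpha$. Hence $L(\gamma)_{\gamma-\eta}=0$ if $\eta=\sum n_\alpha\alpha>0$ and $n_\alpha\le c_\alpha$ for all $\alpha$. For $M\in\CO^J$ and $\lambda\in K$ we have
$$
(M\otimes L(\gamma))_{\lambda+\gamma}=\bigoplus_{\eta\ge0}M_{\lambda+\eta}\otimes L(\gamma)_{\gamma-\eta},
$$
and $M_{\lambda+\eta}\ne0$ implies $\lambda+\eta\in K$. So only $\eta=0$ contributes. Therefore $(M\otimes L(\gamma))_{[K+\gamma]}=M_{[K]}\otimes v$, with $U^+$ and $U^-$ acting on the first factor.

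Conversely, let $\bZ$ be an equivalence. Then $\bZ L_K(\lambda)$ is simple of highest weight $\lambda+\gamma$, so $\bZ$ is a shift equivalence. For $0<n\le c_\alpha$ choose $\lambda$ with $\lambda,\lambda-n\alpha\in K$. Lemma \ref{lem-char} gives
$$
\sum_{i=0}^n\dim L(\lambda)_{\lambda-(n-i)\alpha}\dim L(\gamma)_{\gamma-i\alpha}=\dim L(\lambda+\gamma)_{\lambda+\gamma-n\alpha}=\dim L(\lambda)_{\lambda-n\alpha}.
$$
The term $i=0$ equals the right hand side, so the term $i=n$ vanishes. Now \eqref{eq-string} and \eqref{eq-gamma} show that $\gamma\in\Gamma(K)$.
\end{proof}

\begin{proof}[Proof of Theorem A] Proposition \ref{prop-shift} shows that (1) implies (2), Lemma \ref{lem-char} that (2) implies (3), and Proposition \ref{prop-tensor} deals with (4).

Suppose that (1) fails, so $g=\pair{\gamma}{\alpha}\notin N_\alpha\DZ$ for some $\alpha$. Let $q$ be the largest power of $p$ dividing $g$. Then $q\le c_\alpha$, so there is a $\lambda$ with $\lambda,\lambda-q\alpha\in K$. We have
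$$
\binom{\pair{\lambda+n\gamma}{\alpha}}{q}\equiv\binom{\pair{\lambda}{\alpha}}{q}+n\,\frac gq\pmod p,
$$
and this vanishes for exactly one $n\in\{0,\dots,p-1\}$. By \eqref{eq-string} and Lemma \ref{lem-char}, statement (3) fails.
\end{proof}

\subsection{Extensions of Weyl modules}
For dominant $\lambda$ let $V(\lambda)$ be the Weyl module of $G$.

\begin{corollary}\label{cor-ext} Let $\lambda-\mu=\sum c_\alpha\alpha\ge0$ and $\gamma\in\Gamma([\mu,\lambda])$. Suppose that $\lambda$, $\mu$, $\lambda+\gamma$ and $\mu+\gamma$ are dominant. Then for all $i$
$$
\Ext^i_G(V(\mu),L(\lambda))\cong\Ext^i_G(V(\mu+\gamma),L(\lambda+\gamma)).
$$
The same holds with $V(\lambda)$ and $V(\lambda+\gamma)$ in the second argument, provided that $\pair{\lambda}{\alpha}\ge c_\alpha$ and $\pair{\lambda+\gamma}{\alpha}\ge c_\alpha$ for all $\alpha\in\Pi$ with $\pair{\gamma}{\alpha}\ne0$.
\end{corollary}

\begin{proof} Let $K=[\mu,\lambda]$ and let $B$ be the Borel subgroup of the positive roots. For a finite dimensional $G$-module $M$ we have $\Ext_G^i(V(\mu),M)\cong\Ext^i_B(k_\mu,M)$, and $\Ext_B^i(k_\mu,k_\nu)=0$ unless $\nu\ge\mu$ (see \cite[II.4.7, II.4.10]{J}). If all weights of $M$ are $\le\lambda$, the group therefore equals $\Ext^i_B(k_\mu,M_{[K]})$. By Proposition \ref{prop-shift}, $L_{K+\gamma}(\lambda+\gamma)\cong L_K(\lambda)\otimes k_\gamma$ as $B$-modules. This proves the first claim.

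The module $V(\lambda)$ is the quotient of $\Delta(\lambda)=U^-v$ by the sum of the $U^-f_\alpha^{(n)}v$ with $\alpha\in\Pi$ and $n>\pair{\lambda}{\alpha}$ (see \cite[14.3.2, 14.4.11]{L}). Only the $n\le c_\alpha$ affect the weights in $K$, and by assumption these $n$ are the same for $\lambda$ and $\lambda+\gamma$. So the shift also maps $V(\lambda)_{[K]}$ to $V(\lambda+\gamma)_{[K+\gamma]}$.
\end{proof}

For partitions $\mu\le\lambda$ and $\gamma=p^j\varpi_1$, the congruence condition reads $p^j>\lambda_1-\mu_1$. The main theorem of \cite{MS} requires $p^j>\mu_2+\mu_3+\cdots$, and in the case of $L(\lambda)$ also $\mu_1\ge\mu_2+\mu_3+\cdots$.

\section{Single shifts}

\subsection{The lower digits}

\begin{lemma}\label{lem-digits} Let $K\sim K+\gamma$, let $\alpha\in\Pi$ and let $q$ be a power of $p$. If $(p-1)q\le c_\alpha$, then $pq$ divides $\pair{\gamma}{\alpha}$. If $q\le c_\alpha$, then $q$ divides $\pair{\gamma}{\alpha}$.
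\end{lemma}

\begin{proof} Choose $\lambda$ with $\lambda,\lambda-(p-1)q\alpha\in K$. For $p^i\le q$, the $i$-th digit of $\pair{\lambda}{\alpha}$ is the largest $j<p$ with $L(\lambda)_{\lambda-jp^i\alpha}\ne0$, by \eqref{eq-string}. By Lemma \ref{lem-char} it is also the $i$-th digit of $\pair{\lambda+\gamma}{\alpha}$. This proves the first claim. The second is trivial for $q=1$, and otherwise follows from the first applied to $q/p$.
\end{proof}

\subsection{A computation in rank one}\label{subsec-rankone}
From here to the end of Section \ref{subsec-two} we assume $p\ge5$. We fix a power $q>1$ of $p$ and adjacent simple roots $\alpha,\beta$. We put $d=-\pair{\beta}{\alpha}\in\{1,2,3\}$ and $n=q+d+1$. Let $\mu$ be a weight with
\begin{equation}\label{eq-mu}
\pair{\mu}{\alpha}=tq\ \text{ for some }t\in\DZ,\qquad\pair{\mu}{\beta}\equiv0\pmod p.
\end{equation}
The interval $K=[\mu-n\alpha-\beta,\mu]$ is the union of the strings $K_0=[\mu-n\alpha,\mu]$ and $K_1=K_0-\beta$. We only consider objects of finite length, which are the finite dimensional ones.

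Let $e,f,h$ be the $\fsl_2$-triple of $\alpha$. The category $\CM_{K_0}$ is the module category of the algebra $C$ generated by the $e^{(i)}$, the $f^{(i)}$ and the projections $1_a$ onto the weights $\mu-a\alpha$, $0\le a\le n$. Products are computed from \eqref{eq-comm} and the rule $e^{(i)}1_a=0$ for $i>a$. By the PBW theorem, $1_bC1_a$ has the basis
$$
f^{(b-c)}e^{(a-c)}1_a,\qquad0\le c\le\min(a,b)
$$
(compare \cite{Z}). The same construction over $\DZ_{(p)}$ and $\DQ$ gives algebras $C_{(p)}\subset C_\DQ$ with this basis, and $C=C_{(p)}\otimes k$. Let $*$ be the antiautomorphism that fixes the $1_a$ and exchanges $e^{(i)}$ and $f^{(i)}$.

Write $\Delta_a$ and $L_a$ for the Verma object and the simple object of $\CM_{K_0}$ with highest weight $\mu-a\alpha$. The Casimir element $z=fe+h(h+2)/4$ is central in $C$ and acts on $\Delta_a$ by $a(a-1)$. Let $\CB\subset\CM_{K_0}$ be the subcategory on which $z$ is nilpotent. It consists of the objects whose composition factors $L_a$ satisfy $a\equiv0,1\pmod p$.

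\begin{lemma}\label{lem-rankone} Suppose that $t\not\equiv0,1\pmod p$. There are an idempotent $\epsilon=\epsilon^*$ in $1_{q+1}C1_{q+1}$ and non-zero elements $x\in\epsilon C1_q$ and $y\in1_qC1_1$ with the following properties.
\begin{enumerate}
\item $C1_1$ and $C\epsilon$ are the projective covers of $L_1$ and $L_{q+1}$. The endomorphism ring of each has the basis $\{\id,z\}$, and $z^2=0$ in it.
\item The element $x$ spans $\epsilon C1_q$, and $y$ spans $\{y'\in1_qC1_1\mid1_0Cy'=0\}$.
\item We have $yy^*\ne0$ and
$$
y^*y=\frac{t-1}{t}\,z1_1,\qquad xx^*=z\epsilon,\qquad x^*x=\frac{t-2}{t-1}\,yy^*.
$$
\end{enumerate}
\end{lemma}

\begin{proof} We start with $y$. By \eqref{eq-comm} and Lucas' theorem the following hold in $C$:
\begin{gather*}
e^{(q)}f^{(q)}1_0=t1_0,\qquad e^{(q)}f^{(q-1)}1_1=e1_1,\qquad e^{(q-1)}f^{(q)}1_0=f1_0,\\
e^{(q-1)}f^{(q-1)}1_1=fe1_1=z1_1,\qquad ef1_0=0,\qquad f^{(q-1)}f=0=ee^{(q-1)}.
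\end{gather*}
So $1_1C1_1$ has the basis $\{1_1,z1_1\}$ and $z^21_1=0$. This proves (1) for $C1_1$. Put
$$
y=(f^{(q-1)}-t^{-1}f^{(q)}e)1_1.
$$
It spans the kernel of left multiplication by $e^{(q)}$ on the two-dimensional space $1_qC1_1$, and $e^{(q)}1_q$ spans $1_0C1_q$. The relations above give
$$
y^*y=e^{(q-1)}y=(1-t^{-1})z1_1,\qquad yy^*=f^{(q-1)}e^{(q-1)}1_q\ne0.
$$

As $n<pq$, the algebra $C$ depends only on $t$ modulo $p$. So we may assume $t\ge3$. Put $m=(t-2)q>0$ and $u_i=\binom{m+i}{i}$ for $0\le i\le q+1$. Modulo $p$ we have $u_i\equiv1$ for $i<q$ and $u_q\equiv u_{q+1}\equiv t-1$. So the $u_i$ are units in $\DZ_{(p)}$. For $a\in\{q,q+1\}$ consider the extremal projector (see \cite{AST})
$$
\pi_a=\sum_{j=0}^a(-1)^j\binom{tq-2a+j+1}{j}^{-1}f^{(j)}e^{(j)}1_a\in C_\DQ.
$$
From \eqref{eq-comm} one obtains $e\pi_a=0$. Hence $\pi_af=0$ and $\pi_a^2=\pi_a$. Put $x=f\pi_q$. Then $x^*x=m\pi_q$ and $\pi_{q+1}x=0$, so $\epsilon=\pi_{q+1}+m^{-1}xx^*$ is an idempotent with $\epsilon x=x$ and $fe\,\epsilon=xx^*$.

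Using $\binom{m+i}{i-1}=\frac{i}{m+1}u_i$ and $\binom{m+i-1}{i}=\frac{m}{m+i}u_i$ we find
\begin{align*}
x&=\sum_{i=1}^{q+1}(-1)^{i-1}\frac{m+1}{u_i}f^{(i)}e^{(i-1)}1_q,\\
x^*x&=\sum_{i=1}^{q+1}(-1)^{i-1}\frac{m(m+1)}{i\,u_i}f^{(i-1)}e^{(i-1)}1_q,\\
xx^*&=\sum_{i=1}^{q+1}(-1)^{i-1}\frac{i(m+1)}{u_i}f^{(i)}e^{(i)}1_{q+1},\\
\epsilon&=\sum_{i=0}^{q+1}(-1)^i\frac{1-i}{u_i}f^{(i)}e^{(i)}1_{q+1}.
\end{align*}
So $x$ and $\epsilon$ lie in $C_{(p)}$, and we use the same letters for their images in $C$. There $z1_{q+1}=fe1_{q+1}$, so $z\epsilon=xx^*$. In the sum for $x^*x$ only the term $i=q$ survives modulo $p$, and it equals $\frac{t-2}{t-1}f^{(q-1)}e^{(q-1)}1_q$. This proves (3).

Since $e\pi_a=0$, the module $C_\DQ\epsilon$ is spanned by the $f^{(j)}\pi_{q+1}$ and the $f^{(j)}x^*$. So the direct summands $1_qC_{(p)}\epsilon$ and $\epsilon C_{(p)}\epsilon$ of $C_{(p)}$ have rank at most $1$ and $2$. The formulas show that $x\ne0$ in $C$, and that $\epsilon$ and $z\epsilon$ are linearly independent. So $x$ spans $\epsilon C1_q$, and $\{\epsilon,z\epsilon\}$ is a basis of $\epsilon C\epsilon$. We have $(xx^*)^2=m\,xx^*=0$ in $C$, so $C\epsilon$ is indecomposable. It covers $L_{q+1}$, because $\epsilon$ fixes a highest weight vector of $L_{q+1}$.
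\end{proof}

\subsection{Two adjacent strings}\label{subsec-two}
The element $z$ need not be preserved by equivalences of $\CM_{K_0}$. We now use the second string to control it.

Let $V$ and $V^+$ be the spans of the root vectors $f_{\beta+j\alpha}$, resp.\ $e_{\beta+j\alpha}$, $0\le j\le d$, in the Lie algebra of $G$. Both are stable under the adjoint action of the $e^{(i)}$ and $f^{(i)}$. As $p\ge5$, the rank two subalgebra belonging to $\alpha$ and $\beta$ inherits from characteristic $0$ a non-degenerate invariant form with $(e,f)=1$. We use the negative of this form to identify $V$ with the dual of $V^+$. For $M\in\CM_{K_0}$ put $TM=(V\otimes M)_{[K_1]}$. This is an exact functor $\CM_{K_0}\to\CM_{K_1}$. It has the commuting natural endomorphisms $1\otimes z$, which we abbreviate to $z$, and
$$
\omega=e\otimes f+f\otimes e+\tfrac12h\otimes h.
$$

An object $N\in\CM_K$ has components $N^0\in\CM_{K_0}$ and $N^1\in\CM_{K_1}$, and $N\mapsto N^0$ is the quotient functor. The actions of $V$ and $V^+$ give morphisms
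$$
\varphi\colon TN^0\to N^1,\qquad\psi\colon N^1\to TN^0
$$
in $\CM_{K_1}$, as in the gluing construction of \cite{MV}. We claim that $\psi\varphi=\omega$. For $w\in V^+$ and $v\in V$ the product $wv$ acts on $N^0$ as $[w,v]$. This element lies in the orthogonal sum of $\fsl_2$ and the kernel of $\alpha$ in $kh+kh_\beta$. The kernel acts by zero on $N^0$, by \eqref{eq-mu}. The component in $\fsl_2$ is
$$
-(w,[e,v])f-(w,[f,v])e-\tfrac12(w,[h,v])h,
$$
and the claim follows.

A morphism $N\to N'$ is the same as a pair of morphisms $\xi\colon N^0\to N'^0$ and $\theta\colon N^1\to N'^1$ with $\theta\varphi=\varphi'\,T\xi$ and $\psi'\theta=T\xi\,\psi$. Given $M\in\CM_{K_0}$, extend it to a module for the Levi subalgebra of $\alpha$ (Proposition \ref{prop-model}), apply parabolic induction or coinduction, and truncate to $K$. By the PBW theorem we obtain objects with first component $M$ for which $\varphi$, resp.\ $\psi$, is bijective. In the notation $(N^0,N^1,\varphi,\psi)$ they are
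$$
\bI M=(M,TM,\id,\omega),\qquad\bC M=(M,TM,\omega,\id).
$$
The description of morphisms shows that $\bI$ is left adjoint and $\bC$ is right adjoint to the quotient functor.

\begin{definition} A natural endomorphism $\xi$ of $\id_\CB$ is {\em liftable} if it is the first component of a natural transformation $\bC|_\CB\to\bI|_\CB$.
\end{definition}

Explicitly, $\xi$ is liftable if $T\xi=\theta\omega=\omega\theta$ for some natural endomorphism $\theta$ of $T|_\CB$. The definition refers only to the quotient functor and its adjoints.

\begin{lemma}\label{lem-lift}
\begin{enumerate}
\item The element $z$ is liftable.
\item Let $t\not\equiv0,1\pmod p$. If $\xi$ is liftable and acts as $cz$ on $C1_1$ and as $c'z$ on $C\epsilon$, where $c,c'\in k$, then $c=c'$.
\end{enumerate}
\end{lemma}

\begin{proof} We use a characteristic identity of the kind studied in \cite{K}. In characteristic $0$, the element $z$ acts by $(s^2-1)/4$ on the simple $\fsl_2$-module of dimension $s$. For $s>d$ the Clebsch--Gordan rule shows that $\omega$ is diagonalizable on the tensor product of $V$ with this module, with the eigenvalues
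$$
\omega_j(s)=\tfrac14\bigl(2js+j^2-d(d+2)\bigr),\qquad j=d,d-2,\dots,-d.
$$
Multiplying out $\prod_j(\omega-\omega_j(s))$ gives
\begin{equation}\label{eq-charid}
(\omega^2+d\omega-d^2z)\,\Psi(\omega,z)=0,
\end{equation}
where $\Psi=1$, $\omega+2$ or $\omega^2+7\omega+12-z$ for $d=1$, $2$ or $3$. The modules in question separate the elements of the enveloping algebra. So \eqref{eq-charid} holds in $\End(V)\otimes U(\fsl_2)$ over $\DQ$, hence over $\DZ_{(p)}$ and over $k$. Note that $\Psi(0,0)\ne0$ in $k$.

By \eqref{eq-charid}, $d^2z\,\Psi(0,z)$ is the product of $\omega$ and a polynomial in $\omega$ and $z$. As $d^2\Psi(0,z)$ is invertible on $\CB$, statement (1) follows.

For $M\in\CB$ let $FM\subset TM$ be the generalized kernel of $\omega$. Then $F$ is an exact functor; it is a translation functor for $\fsl_2$. On $FM$ both $\omega$ and $z$ are nilpotent, so \eqref{eq-charid} gives $\omega=d^2(\omega+d)^{-1}z$ there. If $\xi$ is liftable, then the corresponding $\theta$ preserves $FM$. We obtain
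\begin{equation}\label{eq-tau}
F\xi=\tau\circ Fz
\end{equation}
with the natural endomorphism $\tau=d^2\theta(\omega+d)^{-1}$ of $F$.

The object $T\Delta_a$ is filtered by the Verma objects of highest weights $\mu-\beta-(a+i)\alpha$ with $0\le i\le d$ and $a+i\le n$. On the $i$-th of them $\omega$ acts by $\omega_{d-2i}(1-2a)$. This equals $-i(d+1-i)$ if $a\equiv0$, and $-(d-i)(i+1)$ if $a\equiv1\pmod p$. Hence $F\Delta_a$ is the Verma object of highest weight $\mu-\beta-a'\alpha$, where $a'=a$ in the first case and $a'=a+d$ in the second. Because $d+1<p$ and $n=q+d+1$, the map $a\mapsto a'$ is strictly increasing and $a'\le n$. So the composition factors of the radical of $\Delta_a$ do not contribute to the highest weight of $F\Delta_a$. Therefore $FL_a\ne0$.

The endomorphism $\tau$ acts on the Verma object $F\Delta_a$ by a scalar $\tau_a$. By naturality it acts by $\tau_a$ on $FL_b$ for every composition factor $L_b$ of $\Delta_a$, and then $\tau_b=\tau_a$. By \eqref{eq-comm}, applying $f^{(q-1)}$ to the generator of $\Delta_1$ gives a non-zero $U^+$-invariant vector. So does applying $f$ to the generator of $\Delta_q$. Hence $\tau_1=\tau_q=\tau_{q+1}$.

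If $\xi=cz$ on $C1_1$, then \eqref{eq-tau} shows that $\tau$ acts by $c$ on $F(zC1_1)$. The object $zC1_1$ is a non-zero quotient of $C1_1$, so it maps onto $L_1$. Hence $c=\tau_1$. In the same way $c'=\tau_{q+1}$.
\end{proof}

\begin{proposition}\label{prop-rigid} Suppose that $\mu$ and $\mu+\gamma$ both satisfy \eqref{eq-mu}, with the integers $t$ and $t'$. If $K\sim K+\gamma$, then $t\equiv t'\pmod p$.
\end{proposition}

\begin{proof} By \eqref{eq-string} we have
\begin{equation}\label{eq-01}
L(\mu)_{\mu-q\alpha}=0\iff t\equiv0,\qquad L(\mu-\alpha)_{\mu-(q+1)\alpha}=0\iff t\equiv1.
\end{equation}
So by Lemma \ref{lem-char} we may assume that $t,t'\not\equiv0,1$. We mark the data for $\mu+\gamma$ with a prime.

A shift equivalence for $K$ induces a shift equivalence $\Phi\colon\CM_{K_0}\to\CM_{K_0+\gamma}$ that is compatible with the quotient functors, and hence with their adjoints. It maps $\CB$ onto $\CB'$. By Lemma \ref{lem-lift}(1), the element $z'$ corresponds under $\Phi$ to a liftable $\xi$. On $C1_1$ and on $C\epsilon$ this $\xi$ is non-zero and nilpotent. By Lemma \ref{lem-rankone}(1) and Lemma \ref{lem-lift}(2) it acts on both as $cz$, with the same $c\in k^\times$.

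The projective cover of $L_b$ occurs in $C1_a$ with multiplicity $\dim1_aL_b$. So $\Phi(C1_a)\cong C'1_a$ by Lemma \ref{lem-char}, and also $\Phi(C\epsilon)\cong C'\epsilon'$. After choosing isomorphisms, $\Phi$ identifies the spaces $\Hom(C\iota,C\kappa)=\iota C\kappa$, for $\iota,\kappa\in\{1_0,1_1,1_q,\epsilon\}$, with their primed versions. This is compatible with products. By Lemma \ref{lem-rankone}(2) and its image under $*$, the elements $x',x'^*,y',y'^*$ correspond to non-zero multiples of $x,x^*,y,y^*$.

Let $r_x$ be the product of the first two multipliers and $r_y$ the product of the last two. Comparing the relations in Lemma \ref{lem-rankone}(3) for $t$ and $t'$ gives
$$
r_y\,\frac{t-1}{t}=c\,\frac{t'-1}{t'},\qquad r_x=c,\qquad r_x\,\frac{t-2}{t-1}=r_y\,\frac{t'-2}{t'-1}.
$$
Multiplying the first equation by the third yields $(t-2)/t=(t'-2)/t'$ in $k$. Hence $t\equiv t'$.
\end{proof}

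\subsection{The last digit}
Now $p$ and $K$ are arbitrary again.

\begin{proof}[Proof of Theorem B] Part (1) and the final assertions follow from Lemma \ref{lem-digits}. In the situation of (2), that lemma shows $q\mid\pair{\gamma}{\alpha}$ and $p\mid\pair{\gamma}{\beta}$. It also settles the case $p=2$. Put $d=-\pair{\beta}{\alpha}$, $d'=-\pair{\alpha}{\beta}$ and $\mu=\lambda-a\alpha-b\beta$, with $a,b\ge0$ to be chosen. Then
$$
\pair{\mu}{\alpha}=\pair{\lambda}{\alpha}-2a+db,\qquad\pair{\mu}{\beta}=\pair{\lambda}{\beta}+d'a-2b.
$$

Let $p\ge5$. As $4-dd'\in\{1,2,3\}$, there are $a,b<p$ that make both numbers divisible by $p$. Under the first hypothesis in (2) we add a multiple of $p$ to $a$, keeping $a<q$, so that $q$ divides $\pair{\mu}{\alpha}$. Under the second hypothesis we do the same with $b$. In either case $\mu$ and $\mu+\gamma$ satisfy \eqref{eq-mu}, and $K$ contains $[\mu-(q+d+1)\alpha-\beta,\mu]$. Lemma \ref{lem-sub} and Proposition \ref{prop-rigid} show that $pq$ divides $\pair{\gamma}{\alpha}=(t'-t)q$.

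Let $p=3$. The first hypothesis is covered by (1). Under the second, choose $a<3$ such that $3$ divides $\pair{\lambda}{\alpha}-2a$. As $\gcd(d,q)$ divides $3$, there is a $b<q$ such that $\pair{\mu}{\alpha}=tq$ with $t\in\DZ$. Then $K$ contains $[\mu-(q+1)\alpha,\mu]$. The equivalences \eqref{eq-01} are valid for $p=3$ too, and they determine $t$ modulo $3$. Lemma \ref{lem-char} finishes the proof.
\end{proof}

\subsection{Two examples}

\begin{example}\label{ex-isolated} Let $p$ be odd and $q$ a power of $p$. For $1\le t\le p-1$ put $\lambda_t=((t+1)q-1)\varpi_\alpha$ and $K(t)=[\lambda_t-q\alpha,\lambda_t]$. By \eqref{eq-string}, the Verma object of highest weight $\lambda_t$ in $\CO_{[K(t)]}$ is simple. It is projective, and by duality it is injective. So $\CO_{[K(t)]}$ is the product of the category of vector spaces and $\CO_{[K(t)\setminus\{\lambda_t\}]}$. The second factor has the period $\gamma=q\varpi_\alpha$ by Theorem A. Hence $K(1)\sim K(1)+n\gamma$ for $n=1,\dots,p-2$, although $\gamma\notin\Gamma(K(1))$. So the factor $p$ in Theorem B cannot be dropped in general, and the range of $n$ in Theorem A(3) cannot be shortened.
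\end{example}

\begin{example}\label{ex-moduli} Let $R$ be of type $A_2$, let $p\ge5$ and $q=p^r>1$. For $2\le t\le p-1$ put $\mu_t=tq\varpi_\alpha$ and $K(t)=[\mu_t-(q+2)\alpha-\beta,\mu_t]$. By Proposition \ref{prop-rigid}, no two of the $p-2$ categories $\CO_{[K(t)]}$ are related by a shift equivalence. We show that they all have the same decomposition numbers.

Let $\lambda=\mu_t-a\alpha-b\beta$ and $\lambda-\eta$ lie in $K(t)$. Write $\lambda=\lambda^0+q\lambda^1$ with $\lambda^0$ $q$-restricted. Then $\lambda^0$ does not depend on $t$. By the version of Steinberg's theorem in \cite[Section 3]{A}, $L(\lambda)$ is the tensor product of $L(\lambda^0)$ and the $r$-fold Frobenius twist of $L(\lambda^1)$. Hence
$$
\dim L(\lambda)_{\lambda-\eta}=\dim L(\lambda^0)_{\lambda^0-\eta}+\dim L(\lambda^0)_{\lambda^0-\eta+q\alpha}\dim L(\lambda^1)_{\lambda^1-\alpha}.
$$
The second term vanishes unless $a\le2$. For $a\le2$ we have $tq-4\le\pair{\lambda}{\alpha}\le tq+1$, so $\pair{\lambda^1}{\alpha}\in\{t-1,t\}$ and $\dim L(\lambda^1)_{\lambda^1-\alpha}=1$. Thus the weight multiplicities do not depend on $t$. By Lemma \ref{lem-char}, neither do the decomposition numbers.
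\end{example}

\end{document}
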